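\documentclass{lmcs}

\usepackage{amssymb,bm,hyperref}

\newcommand{\SLi}{\ensuremath{\mathrm{SL}_{\mathrm{ii}}}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Act}{\mathrm{Ac}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\view}{\mathrm{view}}
\newcommand{\push}{\mathit{push}}
\newcommand{\pop}{\mathit{pop}}
\newcommand{\collapse}{\mathit{collapse}}
\newcommand{\Estrat}[1]{\langle\!\langle x\rangle\!\rangle^{#1}}
\newcommand{\Eout}{\mathbf{E}}
\newcommand{\Next}{\mathbf{X}}
\newcommand{\Until}{\mathbin{\mathbf{U}}}
\newcommand{\Arena}{\mathcal{P}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\lb}{\mathord{\texttt{[}}}
\newcommand{\rb}{\mathord{\texttt{]}}}

\begin{document}

\title[Strategies on Collapsible Pushdown Arenas: a Short Proof]{A Short
  Decidability Proof for Hierarchical Strategy Logic on Collapsible
  Pushdown Arenas}
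\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Strategy Logic with imperfect information (\SLi) specifies what
  partially informed players can achieve. Maubert, Murano and Serre
  showed that its hierarchical instances can be model checked on
  collapsible pushdown arenas with visible stack. Their proof goes
  through an intermediate logic and a dedicated class of collapsible
  pushdown tree automata.

  We give a proof that needs neither. One induction, in which the stack
  plays no role, turns the specification into a monadic second-order
  sentence about the tree of stack operations. This sentence is then
  decided by a single parity game with perfect information. Regular
  labellings require no machine construction, because they are
  definable in the same tree. The proof also accounts for the fact that
  a player who sees the stack cannot always tell a collapse from a pop.
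\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Strategy Logic~\cite{CHP10,MMPV14} adds quantification over strategies
to temporal logic, so that many synthesis and equilibrium problems
become model-checking problems. In its imperfect-information version
\SLi, each quantifier says what the quantified strategy may observe.
Model checking is then undecidable, but on finite arenas it is decidable
for \emph{hierarchical} instances, where inner quantifiers observe at
least as much as outer ones~\cite{BMMRV17}. Maubert, Murano and
Serre~\cite{MMS20} extended this to collapsible pushdown arenas, which
model higher-order recursive programs, provided that every player sees
the stack. Their theorem is the subject of this paper.

The proof in~\cite{MMS20}, the only one we know of, reduces \SLi\ to a
quantified version of $\mathrm{CTL}^*$ on compound Kripke structures.
It then builds, for every subformula, a tree automaton that carries its
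own copy of the stack. Projection, removal of alternation and narrowing
must therefore be established for automata with a stack. This leads to
the class of direction-guided automata, first for ordinary stacks and
then for collapsible ones. Atomic propositions, which may depend on the
entire stack, require in addition the closure of collapsible pushdown
automata under regular tests~\cite{BCOS10}.

Our starting point is that the stack need not enter the induction at
all. Take the tree of all sequences of stack operations, and write at
each node the finite table of transitions and atomic propositions that
is valid for the stack reached there. We call this the \emph{public
tree}. Every player knows the current node, so the specification is a
property of this labelled tree. We show directly that this property is
definable in monadic second-order logic (MSO), without using how the
tables were produced. It remains to decide MSO on the public tree. Here
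regular tests are easy: the state of an automaton on a stack is
determined by its states on smaller stacks, and these are found at the
children of the current node.

Two published results are used without proof: the equivalence of MSO
and finite tree automata, and the decidability of collapsible pushdown
parity games. Neither involves imperfect information, and both also
underlie~\cite{MMS20}. Some form of the second is unavoidable, since
\SLi\ can express that a player wins a parity game.

One of our lemmas has no counterpart in~\cite{MMS20}. Players observe
stacks, whereas the directions of the trees used there are operations.
The two kinds of observation differ, because a collapse and a pop may
produce the same stack (Remark~\ref{rem-short}).
Lemma~\ref{lem-short} detects this situation with a few bits per stack
symbol. It could be omitted if players were allowed to see the
operations.

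\subsection*{Related work}
Narrowing is due to Kupferman and Vardi~\cite{KV99}, and
Lemma~\ref{lem-narrow} is their construction stated for MSO. It was
iterated along a hierarchy of observations in~\cite{KV01}, and applied
at each quantifier of a hierarchical formula in~\cite{BMMRV17}. Our
induction follows the latter scheme. With perfect information, the
coding of strategies by quantified labellings and its connection with
MSO are developed in~\cite{LM14,LM15}. Stack operations serve as tree
directions in~\cite{ALMSV13,MMS20}. The automata that define regular
labellings come from~\cite{BCOS10}. Their link with the $\mu$-calculus
is mentioned in~\cite{MMS20}, and Lemma~\ref{lem-regular} proves the
elementary form of it that we need. Storing finite information in stack
symbols, as in Lemma~\ref{lem-short}, is a standard technique, used for
instance in the rank-aware automata of~\cite{HMOS08}. Our contribution
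is to separate the logic from the stack, which makes tree automata with
a stack and the closure under regular tests unnecessary.

\subsection*{Plan}
Section~\ref{sec-sl} gives the definitions and states the theorem.
Section~\ref{sec-mso} reduces the problem to MSO on the public tree.
Section~\ref{sec-public} shows that this tree has a decidable MSO theory
and concludes the proof.

\section{SL with imperfect information}
\label{sec-sl}

The logic and the arenas are those of~\cite{MMS20}.

\subsection{Collapsible pushdown game arenas}
\label{sec-arenas}

Let $k\geq 1$ and let $\Gamma$ be a finite alphabet. A \emph{symbol}, or
$0$-stack, is $\bot$, a letter $\gamma\in\Gamma$, or a triple
$(\gamma,\ell,h)$ with $2\leq\ell\leq k$ and $h\geq 1$. For $j\geq 1$, a
\emph{$j$-stack} is a nonempty sequence of $(j-1)$-stacks, its
\emph{components}, the last of which is on top. The symbol $\bot$ occurs
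exactly at the beginning of each $1$-stack. A symbol $(\gamma,\ell,h)$
is the letter $\gamma$ with an \emph{$\ell$-link}, whose \emph{target}
is the $h$-th component of the $\ell$-stack that contains the symbol.
We write $\bot_k$ for the $k$-stack with a single symbol, and $m_j(w)$
for the number of components of the top $j$-stack of a $k$-stack $w$.

The finite set $D$ of \emph{operations} on a $k$-stack $w$ is as follows.
\begin{itemize}
\item $\push_1^{\gamma}$ appends $\gamma$ to the top $1$-stack, and
  $\push_1^{\gamma,\ell}$ appends $(\gamma,\ell,m_\ell(w)-1)$. The
  latter is applicable if $m_\ell(w)>1$.
\item $\push_j$, for $2\leq j\leq k$, appends to the top $j$-stack a
  copy of its last component.
\item $\pop_j$, for $1\leq j\leq k$, deletes the last component of the
  top $j$-stack. It is applicable if $m_j(w)>1$.
\item $\collapse$ is applicable if the top symbol is some
  $(\gamma,\ell,h)$. It truncates the top $\ell$-stack to its first $h$
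  components.
\end{itemize}
Pops and collapses are called \emph{removals}. The \emph{order} of a
push or a pop is its subscript, and that of a collapse is the number
$\ell$ above. We only consider stacks obtained from $\bot_k$ by
operations. In these, the target of an $\ell$-link lies strictly below
the $(\ell-1)$-stack that contains the link, since this holds when the
link is created and is preserved by copying.

A \emph{stack automaton} is a deterministic finite automaton that reads
a stack from bottom to top, written as a word over
$\Gamma\cup\{\bot,\lb,\rb\}$ with brackets around each $j$-stack,
$j\geq1$. From state $r$, a character $\gamma$ without link leads to a
state $\delta(r,\gamma)$. A letter $\gamma$ with a link leads to a state
$\delta(r,\gamma,r')$, where $r'$ is the state that was reached just
after the closing bracket of the target. The stack is accepted if the
last state is final.

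Fix finite sets $\AP$ of atomic propositions, $\Ag$ of players and
$\Var$ of variables, and a finite set of observation symbols.

\begin{defi}
  A \emph{collapsible pushdown game arena with visible stack} of order
  $k$ is a tuple $\Arena=(\Act,\Gamma,Q,\Delta,\val,q_0,\Obs)$, where
  \begin{itemize}
  \item $\Act$ and $Q$ are finite nonempty sets of actions and control
    states, and $q_0\in Q$;
  \item $\Delta:Q\times(\Gamma\cup\{\bot\})\times\Act^{\Ag}\to Q\times D$
    gives the transitions;
  \item $\val$ gives a set $\val(q,w)\subseteq\AP$ for each state $q$
    and $k$-stack $w$, and is \emph{regular}: each set
    $\{w\mid p\in\val(q,w)\}$ is given by a stack automaton;
  \item $\Obs$ maps each observation symbol to an equivalence relation
    on $Q$.
  \end{itemize}
\end{defi}

A \emph{position} is a pair $(q,w)$. If $\gamma$ is the top letter of
$w$ and $\Delta(q,\gamma,c)=(q',d)$, the joint action $c$ leads from
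$(q,w)$ to $(q',d(w))$. In reachable positions, $d$ is assumed to be
applicable. A \emph{play} is an infinite sequence
$(q_0,w_0)\,c_0\,(q_1,w_1)\,c_1\ldots$ of such moves with $w_0=\bot_k$.
A \emph{partial play} $\rho$ is a prefix that ends in a position, and
$|\rho|$ is its number of moves.

For an equivalence $E$ on $Q$, we write $\rho\approx_E\rho'$ if
$|\rho|=|\rho'|$ and, at each step, the two partial plays have equal
stacks and $E$-equivalent control states. An \emph{$E$-strategy} is a
map from partial plays to $\Act$ that is constant on each class of
$\approx_E$.

\subsection{Syntax and semantics}

State formulas $\varphi$ and path formulas $\psi$ are given by
\[
  \varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid
  \Estrat{o}\varphi\mid(a,x)\varphi\mid\Eout\psi,
  \qquad
  \psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\Next\psi\mid
  \psi\Until\psi,
\]
with $p\in\AP$, $x\in\Var$, $a\in\Ag$ and $o$ an observation symbol. A
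\emph{sentence} is a state formula without free variables.

An \emph{assignment} $\chi$ maps a subset of $\Ag\cup\Var$ to
strategies. An \emph{outcome} of $\chi$ from $\rho$ is a play that
extends $\rho$ and in which, after $\rho$, each player $a$ in the domain
of $\chi$ follows $\chi(a)$. When $\chi$ is defined on the free
variables of the formula, we let
\[
\begin{array}{lcl}
  \chi,\rho\models p & \text{if} &
    p\in\val(q,w),\text{ where $\rho$ ends in }(q,w),\\
  \chi,\rho\models\Estrat{o}\varphi & \text{if} &
    \chi[x\mapsto\sigma],\rho\models\varphi
    \text{ for some $\Obs(o)$-strategy }\sigma,\\
  \chi,\rho\models(a,x)\varphi & \text{if} &
    \chi[a\mapsto\chi(x)],\rho\models\varphi,\\
  \chi,\rho\models\Eout\psi & \text{if} &
    \chi,\xi,|\rho|\models\psi
    \text{ for some outcome $\xi$ of $\chi$ from }\rho.
\end{array}
\]
Boolean connectives are standard. The relation $\chi,\xi,i\models\psi$
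is that of LTL at time $i$ of the play $\xi$, a state formula being
evaluated with $\chi$ on the prefix of $\xi$ with $i$ moves. We write
$\Arena\models\Phi$ if the sentence $\Phi$ holds at $(q_0,\bot_k)$ under
the empty assignment.

\subsection{Model checking hierarchical instances}

\begin{defi}
  A formula is \emph{hierarchical} in $\Arena$ if
  $\Obs(o')\subseteq\Obs(o)$ whenever a quantifier with observation $o'$
  lies in the scope of a quantifier with observation $o$.
\end{defi}

\begin{thm}[\cite{MMS20}]
  \label{thm-main}
  Given a collapsible pushdown game arena $\Arena$ with visible stack,
  of any order, and an \SLi\ sentence $\Phi$ that is hierarchical in
  $\Arena$, one can decide whether $\Arena\models\Phi$.
\end{thm}

Before proving this theorem we state the two results on which the proof
relies.

\subsection{Trees and games}

For a finite nonempty set $X$, an \emph{$X$-tree} is a map $t$ from
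$X^*$ to a finite alphabet. Its \emph{subtree} at $u$ is
$t|_u:v\mapsto t(uv)$. MSO formulas on $X$-trees can use the labels, the
prefix order and one child relation for each direction in $X$. We allow
variables for labellings of the nodes by a fixed finite set, as these
are tuples of set variables. A formula with free labelling variables can
be read as a sentence over a product alphabet. Relativising a formula
$\theta$ to the descendants of a node $z$ gives a formula $\theta@z$,
which says that the subtree at $z$ satisfies $\theta$.

An \emph{alternating parity automaton} assigns to each state and label a
positive Boolean combination of atoms $(x,r)$, where $x\in X$ and $r$ is
a state. It accepts a tree if Eve wins the following game from the root
and the initial state. Eve resolves disjunctions, Adam resolves
conjunctions, and an atom $(x,r)$ moves the play to the $x$-child in
state $r$. Infinite plays are decided by a parity condition on states.
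In a \emph{nondeterministic} automaton, Eve picks a transition, which
gives one state for each direction, and Adam then picks a direction.

\begin{thm}[\cite{Rab69,MS95}, see also~\cite{GTW02}]
  \label{thm-rabin}
  MSO sentences, nondeterministic parity automata and alternating parity
  automata define the same sets of $X$-trees, and the translations are
  effective.
\end{thm}

A \emph{collapsible pushdown parity game} is a turn-based game with
perfect information, played by Eve and Adam on pairs of a control state
and a $k$-stack. The control state ranges over a finite set and
determines the owner and the colour of the position. The moves on offer
depend on the control state and the top letter. A move may rewrite that
letter (unless it is $\bot$), keeping its link; it then applies at most
one operation and changes the control state. It can be taken only if the
operation is applicable. A player who cannot move loses, which amounts
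to always offering a move to a losing sink.

\begin{thm}[\cite{HMOS08,BCHMOS21}]
  \label{thm-games}
  One can compute the winner of a collapsible pushdown parity game from
  a given control state and the stack $\bot_k$.
\end{thm}

\section{From \texorpdfstring{\SLi}{SLii} to MSO}
\label{sec-mso}

From now on we fix an arena
$\Arena=(\Act,\Gamma,Q,\Delta,\val,q_0,\Obs)$ of order $k$.

\subsection{Narrowing}

A map $\pi:Y\to X$ between sets of directions extends letter by letter
to words. It turns an $X$-tree $t$ into a $Y$-tree $t\circ\pi$, and for
all $v\in Y^*$ we have
\begin{equation}
  \label{eq-subtree}
  (t\circ\pi)|_v=(t|_{\pi(v)})\circ\pi.
\end{equation}

\begin{lem}[after~\cite{KV99}]
  \label{lem-narrow}
  From an MSO sentence $\eta$ on $Y$-trees one can compute an MSO
  sentence $\eta^\pi$ on $X$-trees such that $t\models\eta^\pi$ iff
  $t\circ\pi\models\eta$, for all $t$.
\end{lem}

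\begin{proof}
  Take an alternating automaton $\mathcal A$ for $\eta$, and obtain
  $\mathcal A'$ by replacing each atom $(y,r)$ with $(\pi(y),r)$. Make
  the same choices in the game of $\mathcal A$ on $t\circ\pi$ and in the
  game of $\mathcal A'$ on $t$. When the first play is at node $v$, the
  second is at node $\pi(v)$, in the same state and with the same label.
  The two game trees are thus isomorphic and have the same winner. Let
  $\eta^\pi$ be a sentence equivalent to $\mathcal A'$.
\end{proof}

\subsection{Model transformation}

We first give a unique name to each change of the stack. If the top
symbol of $w$ is $(\gamma,\ell,h)$ with $h=m_\ell(w)-1$, we say that its
link is \emph{short}. In this case $\collapse(w)=\pop_\ell(w)$, and the
\emph{canonical form} of $\collapse$ at $w$ is $\pop_\ell$. In all other
cases an operation is its own canonical form.

The stacks $w$ and $d(w)$ determine the canonical form of $d$. Indeed,
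the order of $d$ is the largest $j$ such that $m_j$ changes, and $d$ is
a push iff this $m_j$ increases. Distinct pushes of the same order have
order $1$ and append distinct symbols. Distinct removals of the same
order are a pop and a collapse, and they agree only if the link is short.

\begin{rem}
  \label{rem-short}
  Canonical forms matter. On the stack
  $\lb\lb\bot\rb\lb\bot\,(\gamma,2,1)\rb\rb$, let one player choose
  between $\pop_2$ and $\collapse$, which lead to two distinct but
  equivalent control states. A second player who sees the operation
  learns the state. One who sees only the stack does not.
\end{rem}

For $u\in D^*$, let $w_u$ be the stack obtained from $\bot_k$ by
applying the operations of $u$ in turn. It is undefined if one of them
is not applicable.

\begin{defi}
  The \emph{table} of a stack $w$ with top letter $\gamma$ is the pair
  $(\lambda,\tau)$ defined as follows. First, $\lambda(q)=\val(q,w)$.
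  Second, if $\Delta(q,\gamma,c)=(q',d)$ and $d$ is applicable to $w$,
  then $\tau(q,c)=(q',d')$, where $d'$ is the canonical form of $d$ at
  $w$; otherwise $\tau(q,c)$ is undefined. The \emph{public tree} $T$ is
  the $D$-tree that maps $u$ to the table of $w_u$, or to $\sharp$ if
  $w_u$ is undefined.
\end{defi}

For an equivalence $E$ on $Q$, let $D_E=(Q/E)\times D$, and let $T_E$ be
the $D_E$-tree obtained by composing $T$ with the projection
$D_E\to D$. If a partial play $\rho$ visits the states $q_0,\ldots,q_n$
using operations with canonical forms $d_1,\ldots,d_n$, we let
\[
  \view_E(\rho)=([q_1]_E,d_1)\ldots([q_n]_E,d_n)\in D_E^*.
\]
Views have the following two properties.
\begin{itemize}
\item[(V1)] The $E$-strategies are exactly the maps $f\circ\view_E$ with
  $f:D_E^*\to\Act$.
\item[(V2)] If $\rho$ ends in $(q,w)$, then $T_E(\view_E(\rho))$ is the
  table $(\lambda,\tau)$ of $w$. Playing $c$ after $\rho$ leads to the
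  state $q'$ and appends $([q']_E,d)$ to the view, where
  $(q',d)=\tau(q,c)$.
\end{itemize}
Property (V2) holds by definition. For (V1), the sequence of stacks of a
partial play and its sequence of canonical forms determine each other,
so $\rho\approx_E\rho'$ iff $\view_E(\rho)=\view_E(\rho')$. The rest of
this section uses nothing else about stacks.

\subsection{Formula transformation}

For $N\subseteq\Ag\cup\Var$, a family $s=(s_n)_{n\in N}$ of labellings
$s_n:D_E^*\to\Act$ codes the assignment
$\chi_s:n\mapsto s_n\circ\view_E$. We write $(T_E,s)$ for the tree $T_E$
with these additional labels. A formula is \emph{$E$-hierarchical} if it
is hierarchical and $\Obs(o)\subseteq E$ for every $o$ that occurs in it.

\begin{lem}
  \label{lem-translation}
  Let $\varphi$ be an $E$-hierarchical state formula, let
  $N\subseteq\Ag\cup\Var$ contain its free variables, and let $q\in Q$.
  One can compute an MSO formula $\theta^{E,N}_{\varphi,q}$, with free
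  variables among $(s_n)_{n\in N}$, such that for every family $s$ and
  every partial play $\rho$ ending in control state $q$,
  \[
    \chi_s,\rho\models\varphi
    \quad\text{iff}\quad
    (T_E,s)|_{\view_E(\rho)}\models\theta^{E,N}_{\varphi,q}.
  \]
\end{lem}

\begin{proof}
  We use induction on $\varphi$, for all $E$, $N$ and $q$ at once.
  Negation and disjunction are translated by themselves.

  \medskip\noindent
  $\bm{\varphi=p:}$ The formula says that the table $(\lambda,\tau)$ at
  the root satisfies $p\in\lambda(q)$. It is correct by (V2).

  \medskip\noindent
  $\bm{\varphi=(a,x)\varphi':}$ Substitute $s_x$ for $s_a$ in
  $\theta^{E,N\cup\{a\}}_{\varphi',q}$, renaming bound variables if
  needed. This is correct because $s[a\mapsto s_x]$ codes
  $\chi_s[a\mapsto\chi_s(x)]$.

  \medskip\noindent
  $\bm{\varphi=\Estrat{o}\varphi':}$ Let $F=\Obs(o)$. Then $\varphi'$ is
  $F$-hierarchical and $F\subseteq E$, so there is a map
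  $\pi:D_F\to D_E$ that sends $([q']_F,d)$ to $([q']_E,d)$. We let
  \[
    \eta=\exists s_x\,\theta^{F,N\cup\{x\}}_{\varphi',q}
    \qquad\text{and}\qquad
    \theta^{E,N}_{\varphi,q}=\eta^{\pi}.
  \]
  We have $T_F=T_E\circ\pi$ and $\view_E=\pi\circ\view_F$. In
  particular, the family $s\circ\pi$ codes on $D_F^*$ the same
  assignment as $s$ does on $D_E^*$. By (V1), choosing an $F$-strategy
  amounts to choosing a labelling $s_x$ of $D_F^*$. Every labelling of a
  subtree extends to the whole tree, so the induction hypothesis gives
  the first equivalence below:
  \begin{align*}
    \chi_s,\rho\models\varphi
    &\iff ((T_E,s)\circ\pi)|_{\view_F(\rho)}\models\eta\\
    &\iff ((T_E,s)|_{\view_E(\rho)})\circ\pi\models\eta
      &&\text{by~\eqref{eq-subtree}}\\
    &\iff (T_E,s)|_{\view_E(\rho)}\models\eta^\pi
      &&\text{by Lemma~\ref{lem-narrow}.}
  \end{align*}

  \noindent
  $\bm{\varphi=\Eout\psi:}$ A \emph{trace} consists of an infinite
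  branch $B=\{z_0,z_1,\ldots\}$ from the root $z_0$ and a labelling $g$
  of the nodes by $Q$, subject to the following conditions. First,
  $g(z_0)=q$. Second, for each $i$ the node $z_i$ carries a table
  $(\lambda_i,\tau_i)$, and there are a joint action $c$ and $d\in D$
  such that
  \begin{gather*}
    c(a)=s_a(z_i)\quad\text{for all }a\in N\cap\Ag,\\
    \tau_i(g(z_i),c)=(g(z_{i+1}),d)
    \qquad\text{and}\qquad
    z_{i+1}=z_i\cdot([g(z_{i+1})]_E,d).
  \end{gather*}
  This is a finite case distinction on a node and its child in $B$, so
  being a trace is expressed by an MSO formula $\mathrm{Trace}(B,g)$.

  Consider the subtree at $\view_E(\rho)$. By (V2) and induction on $i$,
  an outcome $\xi$ of $\chi_s$ from $\rho$, with successive prefixes
  $\rho=\rho_0,\rho_1,\ldots$, yields a trace such that
  \begin{equation}
    \label{eq-trace}
    \view_E(\rho_i)=\view_E(\rho)\cdot z_i
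    \quad\text{and}\quad
    \rho_i\text{ ends in control state }g(z_i).
  \end{equation}
  Conversely, given a trace, playing joint actions that witness its
  conditions yields an outcome that satisfies~\eqref{eq-trace}.

  We now translate $\psi$ into a formula $\psi^*(z)$ about a node $z$ of
  $B$. A maximal state subformula $\varphi'$ of $\psi$ becomes
  \[
    \bigvee_{q'\in Q}\bigl(g(z)=q'\wedge\theta^{E,N}_{\varphi',q'}@z\bigr).
  \]
  Boolean connectives are kept. The formula $(\Next\psi_1)^*(z)$ says
  that $\psi_1^*$ holds at the child of $z$ in $B$. The formula
  $(\psi_1\Until\psi_2)^*(z)$ says that $\psi_2^*$ holds at some
  $z'\geq z$ in $B$, and $\psi_1^*$ at all $z''$ with $z\leq z''<z'$.
  By~\eqref{eq-trace} and the induction hypothesis applied to the
  partial plays $\rho_i$, the formula $\psi^*(z_i)$ holds iff
  $\chi_s,\xi,|\rho|+i\models\psi$. We can thus take
  \[
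    \theta^{E,N}_{\varphi,q}=\exists B\,\exists g\,
    \bigl(\mathrm{Trace}(B,g)\wedge\psi^*(\mathrm{root})\bigr).
    \qedhere
  \]
\end{proof}

\section{Model checking MSO on the public tree}
\label{sec-public}

The table of a stack depends on two things that cannot be read from its
top letter and its applicable operations: whether the top link is short,
and which stack automata accept it. We treat them in turn.

\subsection{Short links}

Fix $\ell$ with $2\leq\ell\leq k$. An $\ell$-link is short when it is
created, but its copies made by $\push_\ell$ never are. We cannot mark
all these copies at once, so we mark the top symbol and pass the mark
down when other symbols are uncovered.

We decorate each symbol with a vector of bits
$(b_0,\ldots,b_{\ell-1})$. Informally, $b_i=0$ warns that the bits
uncovered by $\pop_i$ are out of date. The bit $b_0$ does the same for a
collapse of order less than $\ell$, and for an $\ell$-link it records
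shortness. The symbol of $\bot_k$ carries the zero vector. An operation
acts as usual, copying vectors along with symbols, and then sets the
vector of the new top symbol by the rules below. Here $b$ is the top
vector before the operation and, for a removal, $b'$ is the vector found
on the uncovered symbol.
\begin{enumerate}
\item After $\push_\ell$, the new vector is zero.
\item After a push of order $j\neq\ell$, it is $b$, with bit $j$ set to
  $1$ if $j<\ell$. For $\push_1^{\gamma,e}$, bit $0$ is moreover set to
  $b_e$ if $e<\ell$, and to $1$ otherwise.
\item After a removal of order $i\geq\ell$, it is $b'$.
\item After a removal of order $i<\ell$, it is
  $(\beta b'_0,\ldots,\beta b'_i,b_{i+1},\ldots,b_{\ell-1})$, where
  $\beta=b_i$ for $\pop_i$ and $\beta=b_0$ for $\collapse$.
\end{enumerate}

\begin{lem}
  \label{lem-short}
  In every decorated stack obtained from $\bot_k$, if the top symbol has
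  an $\ell$-link, then this link is short iff bit $0$ of the top vector
  is $1$.
\end{lem}

\begin{proof}
  Call a decorated stack \emph{correct} if it has the stated property,
  and \emph{sound} if all decorated stacks obtained from it by zero or
  more removals are correct. The stack $\bot_k$ is sound, and removals
  preserve soundness. It remains to show that if $W$ is sound and $W'$
  results from $W$ by a push of order $j$, then $W'$ is sound.

  \medskip\noindent
  $\bm{j=1:}$ The stack $W'$ is correct, since a new $\ell$-link is
  short and its bit $0$ is $1$. The rules give the following equalities
  of decorated stacks, whenever the left side is defined:
  $\pop_1(W')=W$; $\pop_i(W')=\pop_i(W)$ for $i>1$; and
  $\collapse(W')=\pop_e(W)$ if the new symbol has an $e$-link. All these
  stacks are sound, hence so is $W'$.

  \medskip\noindent
  $\bm{j>1:}$ Let $\alpha$ be a possibly empty sequence of removals of
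  order less than $j$ that is applicable to $W'$. It acts inside the new
  copy of the top $(j-1)$-stack of $W$, so it is also applicable to $W$.
  We first check that $\alpha(W')$ is correct.
  \begin{itemize}
  \item If $j=\ell$, the top vector stays zero along $\alpha$ by
    rule~(4). Every $\ell$-link in the copy has its target below the
    original, so it is not short.
  \item If $j\neq\ell$, then $\alpha(W')$ and $\alpha(W)$ have the same
    top symbol and the same $m_\ell$. By induction on $\alpha$ they also
    have the same top vector, except that bit $j$ is $1$ in $\alpha(W')$
    when $j<\ell$. So $\alpha(W')$ is correct because $\alpha(W)$ is.
  \end{itemize}
  Now apply to $\alpha(W')$ a removal $d$ of order at least $j$. It
  suffices to show that the result is sound.
  \begin{itemize}
  \item If $d=\pop_j$, the result is $W$. For $j\geq\ell$ this is
    rule~(3). For $j<\ell$, rule~(4) applies with $\beta=1$, and the top
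    bits of index greater than $j$ have not changed since $W$.
  \item Otherwise $d$ is a collapse or a pop of order greater than $j$.
    It deletes both the copy and the original, and its rule does not
    read $b_j$. Hence the result is $d(\alpha(W))$, which is sound.
    \qedhere
  \end{itemize}
\end{proof}

\subsection{The tree of operations}

Let $S$ be the following $D$-tree. If $w_u$ is undefined then
$S(u)=\sharp$. Otherwise $S(u)$ gives the top letter of $w_u$ and, if
that letter has a link, the order of the link and whether it is short.

\begin{lem}
  \label{lem-operations}
  Given $k$, $\Gamma$ and an MSO sentence, one can decide whether the
  sentence holds in $S$.
\end{lem}

\begin{proof}
  Take a nondeterministic parity automaton $\mathcal N$ for the
  sentence. In its acceptance game on $S$, represent a node $u$ by the
  stack $w_u$, in which each letter is enriched with the order of its
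  link and with one vector for each $\ell\in\{2,\ldots,k\}$. By
  Lemma~\ref{lem-short}, the enriched top letter determines $S(u)$.
  Rules (1)--(4) are carried out by remembering the operation and the
  old top letter in the control state, and rewriting the new top letter.
  So that $\bot$ can be rewritten too, we let an ordinary letter, pushed
  at the start and never popped, play its role.

  Suppose that Adam picks a direction $d$, in which Eve's transition
  sends the state $r$. If $d$ is applicable, the game must continue in
  state $r$ after applying $d$. If it is not, Eve must win exactly when
  $\mathcal N$ accepts the constant tree $\sharp$ from $r$. The set of
  such states $r$ is computed by solving a finite parity game. We give
  the move that applies $d$ to Adam if $r$ is in this set, and to Eve
  otherwise, as that player's only move. Both cases are then handled
  correctly.

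  This is a collapsible pushdown parity game, and Eve wins it iff
  $\mathcal N$ accepts $S$. Theorem~\ref{thm-games} concludes.
\end{proof}

\subsection{Regular labelling functions}

\begin{lem}
  \label{lem-regular}
  For every stack automaton $\mathcal B$ one can compute an MSO formula
  that defines in $S$ the set of nodes $u$ such that $w_u$ is defined
  and accepted by $\mathcal B$.
\end{lem}

\begin{proof}
  Let $r_0$ be the initial state of $\mathcal B$, and extend its
  transition function $\delta$ to words without links. Let $r(w)$ be the
  state of $\mathcal B$ just after it reads the top symbol of $w$. Then
  $w$ is accepted iff $\delta(r(w),\rb^k)$ is final. For a removal $d$,
  the words of $w$ and $d(w)$ agree, links included, up to the top
  symbol of $d(w)$. This gives the following equations.
  \begin{itemize}
  \item If $w=\bot_k$, then $r(w)=\delta(r_0,\lb^k\bot)$.
  \item If $w\neq\bot_k$ has top symbol $\bot$, let $i$ be least such
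    that $\pop_i$ is applicable. The top $(i-1)$-stack then contains
    only this symbol, and
    \[r(w)=\delta\bigl(r(\pop_i(w)),\,\rb^{i-1}\lb^{i-1}\bot\bigr).\]
  \item If the top symbol is $\gamma\in\Gamma$, then
    $r(w)=\delta(r(\pop_1(w)),\gamma)$.
  \item If the top symbol is $(\gamma,\ell,h)$, its target ends $\ell-1$
    brackets after the top symbol of $\collapse(w)$, so
    \[r(w)=\delta\bigl(r(\pop_1(w)),\,\gamma,\,
      \delta(r(\collapse(w)),\rb^{\ell-1})\bigr).\]
  \end{itemize}
  For $w=w_u$, these equations express the value at $u$ in terms of the
  values at children of $u$. The labels of $u$ and of its children in
  $S$ tell which equation applies, since $d$ is applicable to $w_u$ iff
  $S(ud)\neq\sharp$. So MSO can say that a labelling by states of
  $\mathcal B$ satisfies the equations at all nodes not labelled
  $\sharp$. Removals decrease the number of symbols, so by induction on
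  this number, $u\mapsto r(w_u)$ is the only solution on these nodes.
  The formula says that $S(u)\neq\sharp$ and that some solution has at
  $u$ a value $r$ such that $\delta(r,\rb^k)$ is final.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Let $\Phi$ be hierarchical in $\Arena$ and let $E=Q\times Q$. Then
$\Phi$ is $E$-hierarchical, and $T_E$ is $T$ up to the names of the
directions. Lemma~\ref{lem-translation}, applied with $N=\emptyset$ at
the initial position, gives an MSO sentence $\theta$ such that
\[\Arena\models\Phi\quad\text{iff}\quad T\models\theta.\]
The trees $T$ and $S$ have the same nodes, and the same nodes labelled
$\sharp$. At any other node $u$, with $T(u)=(\lambda,\tau)$, the map
$\tau$ is determined by the labels of $u$ and its children in $S$, and
each condition $p\in\lambda(q)$ is definable in $S$ by
Lemma~\ref{lem-regular}. Replacing the label predicates of $\theta$ with
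these definitions gives a sentence that holds in $S$ iff
$\Arena\models\Phi$. Lemma~\ref{lem-operations} decides it. \qed

\begin{rem}
  The result is also stated in~\cite{MMS20} for ordinary pushdown
  arenas, whose transitions replace the top symbol with a word. The same
  proof applies. Let $D$ consist of these replacements and $\pop_1$, an
  operation being applicable when its result is a stack. Distinct words
  give distinct stacks, so every operation is its own canonical form and
  Lemma~\ref{lem-short} is not needed. In Lemma~\ref{lem-operations},
  each replacement is carried out by a fixed sequence of moves. In
  Lemma~\ref{lem-regular}, one uses a deterministic word automaton that
  reads the stack from the bottom.
\end{rem}

\section{Conclusion}

We obtained the theorem of~\cite{MMS20} from one translation into MSO
and one parity game. The translation uses the stack only through
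properties (V1) and (V2). It therefore applies to any visible store with
finitely many operations, once a canonical name is chosen for each
change of the store. Hierarchical instances of \SLi\ are decidable on
such an arena whenever its public tree has a decidable MSO theory.

We did not try to optimise complexity, and the repeated passage between
formulas and automata is wasteful. It would be interesting to determine
the exact cost in terms of the order of the stack and the quantifier
structure of the formula.

\end{document}
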